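# A short proof that V-variable dimensions converge, with the sharp rate

Claude

*Autonomous unpublished manuscript*

**Abstract.** De Wit recently proved that the almost sure Hausdorff dimension $D(V)$ of a $V$-variable fractal tends, as $V\to\infty$, to the dimension $D(\infty)$ of the corresponding random recursive fractal. We give a one-page proof under the same hypotheses. It consists of a variance computation for a single random matrix, the inequality of arithmetic and geometric means, and a telescoping sum. The same proof shows that $D(\infty)-D(V)$ has exact order $1/V$, unless it vanishes for every $V$.

## 1. Setting and known results

Let $(\Lambda,\mu)$ be a probability space. For each $\lambda\in\Lambda$ let $f_{1,\lambda},\dots,f_{N_\lambda,\lambda}$ be similarities of $\mathbb R^d$, depending measurably on $\lambda$, with ratios $r_{k,\lambda}$. As in [10], we assume
$$
2\le N_\lambda\le N<\infty,\qquad 0<r_{\min}\le r_{k,\lambda}\le r_{\max}<1,\qquad \sup_{k,\lambda}|f_{k,\lambda}(0)|<\infty .
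$$
We also assume the uniform open set condition: there is a nonempty open set $U$ such that, for every $\lambda$, the sets $f_{k,\lambda}(U)$ are pairwise disjoint subsets of $U$.

Consider a rooted tree whose vertices have labels in $\Lambda$. A vertex labelled $\lambda$ has $N_\lambda$ children, and the edge to its $k$-th child carries the map $f_{k,\lambda}$. Let $f_v$ be the composition of the maps on the path from the root to $v$. The attractor of the tree is the Hausdorff limit of $\bigcup_{|v|=n}f_v(K)$, where $K$ is any nonempty compact set.

**The random recursive model.** Here the labels of the vertices are independent with law $\mu$. By Falconer [6], Graf [7] and Mauldin–Williams [8], the attractor almost surely has Hausdorff dimension $D(\infty)$, the unique solution $s$ of
$$
\mathbb E_{\lambda\sim\mu}\sum_{k=1}^{N_\lambda} r_{k,\lambda}^{\,s}=1 .
$$

**The $V$-variable model** (Barnsley, Hutchinson and Stenflo [1, 2]). For $n\ge0$, $1\le i\le V$ and $1\le k\le N$, choose labels $\lambda^{(n)}_i$ with law $\mu$ and indices $J^{(n)}_{ik}$ uniform in $\{1,\dots,V\}$, all independently. The root has type $1$. A vertex of type $i$ at level $n$ gets the label $\lambda^{(n)}_i$, and its $k$-th child has type $J^{(n)}_{ik}$.

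For $t\ge0$, define independent, identically distributed $V\times V$ matrices $M_0(t),M_1(t),\dots$ by
$$
M_n(t)_{ij}=\sum_{k=1}^{N_\lambda} r_{k,\lambda}^{\,t}\,\mathbf 1\{J^{(n)}_{ik}=j\},\qquad\text{where }\lambda=\lambda_i^{(n)} .
$$
Write $\|\cdot\|$ for the sum of the entries of a nonnegative matrix or vector. The Main Theorem of [2], also stated as [10, Theorem 2.7], is the following.

> The limit
> $$\gamma_V(t)=\lim_{n\to\infty}\frac1n\,\mathbb E\log\|M_0(t)\cdots M_{n-1}(t)\|$$
> exists and has a unique zero $D(V)$. The $V$-variable attractor almost surely has Hausdorff dimension $D(V)$.

These two dimension formulas are the only results we quote. They are also the starting point of [10], and neither of them compares different values of $V$.

**The convergence theorem.** The computations in [2] suggested that $D(V)\to D(\infty)$, and Troscheit stated this as a conjecture [9, §6.2]. De Wit proved it in [10, Theorem 3.11]. That proof, the only previous one we know of, rewrites the matrix products as sums over trees and then has three main parts.

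1. The first $K\approx\frac14\log_N V$ levels of the $V$-variable tree are compared with those of the random recursive tree.
2. The growth rate on the random recursive tree is found using $L^2$ martingale convergence and a zero–one argument for the positivity of the limit.
3. A superadditivity argument passes from depth $K$ to infinite depth.

No rate of convergence is given in [10].

## 2. What is new

From now on $s=D(\infty)$. This is positive because $N_\lambda\ge2$. With $\lambda\sim\mu$, put
$$
S_\lambda=\sum_k r_{k,\lambda}^{\,s},\qquad \sigma^2=\operatorname{Var}S_\lambda,\qquad \rho=\mathbb E\sum_k r_{k,\lambda}^{\,2s},\qquad A=\frac{1+\sigma^2}{1-\rho}.
$$
Then $\mathbb E S_\lambda=1$, $\;r_{\min}^s\le S_\lambda\le N$, and $\rho\le r_{\max}^s<1$. None of these quantities depends on $V$.

**Theorem.** *For every $V\ge1$,*
$$
\frac{1}{2N^2\log(1/r_{\min})}\cdot\frac{\sigma^2}{V}\;\le\;D(\infty)-D(V)\;\le\;\frac{A(1+A)^2}{2r_{\min}^{2s}\log(1/r_{\max})}\cdot\frac{\sigma^2}{V}.
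$$
*In particular, $D(V)\to D(\infty)$ as $V\to\infty$.*

The last sentence is de Wit's theorem. The proof below and, to our knowledge, both bounds are new. The proof needs none of the three parts listed above. It keeps $V$ fixed, treats one matrix at a time, and never uses the random recursive tree.

The idea is to push a probability vector $p$ through the matrices, renormalising at each step. The expected loss of logarithmic mass in one step is comparable to $\sigma^2\sum_i p(i)^2$. We exhibit a bounded function of $p$ whose expected increase in one step is at least a constant times $\sum_i p(i)^2$, up to an error $O(1/V)$. Since the function is bounded, $\sum_i p(i)^2$ must be $O(1/V)$ on average.

## 3. Proof of the theorem

Fix $V$ and write $M_n=M_n(s)$. Vectors are rows, $e_1,\dots,e_V$ is the standard basis, $|\cdot|$ is the Euclidean norm, and $u=(1/V,\dots,1/V)$. Define
$$
p_0=u,\qquad Z_n=\|p_nM_n\|,\qquad p_{n+1}=\frac{p_nM_n}{Z_n},\qquad q_n=|p_n|^2 .
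$$
Each $p_n$ is a probability vector, so $|p_n-u|^2=q_n-1/V$ and $1/V\le q_n\le1$. Since $\|M_0\cdots M_{n-1}\|=VZ_0\cdots Z_{n-1}$, we have
$$
\gamma_V(s)=\lim_{n\to\infty}\frac1n\sum_{m=0}^{n-1}\mathbb E\log Z_m. \tag{1}
$$
Let $\mathbb E_n$ denote expectation conditional on the random choices at levels $0,\dots,n-1$. These choices determine $p_n$ and are independent of the choices at level $n$.

**Step 1. Two variances.** Abbreviate $\lambda_i=\lambda_i^{(n)}$ and $J_{ik}=J_{ik}^{(n)}$. The $i$-th row of $M_n$ sums to $S_{\lambda_i}$. Thus $Z_n=\sum_i p_n(i)S_{\lambda_i}$ is a weighted average of independent copies of $S_\lambda$, and
$$
r_{\min}^s\le Z_n\le N,\qquad \mathbb E_nZ_n=1,\qquad \mathbb E_nZ_n^2=1+\sigma^2q_n. \tag{2}
$$
Next,
$$
Z_n(p_{n+1}-u)=p_nM_n-Z_nu=\sum_{i=1}^V\sum_{k=1}^{N_{\lambda_i}}p_n(i)\,r_{k,\lambda_i}^{\,s}\,(e_{J_{ik}}-u).
$$
Given the earlier levels and the labels $\lambda_i$, the vectors $e_{J_{ik}}-u$ are independent, have mean zero, and have length at most $1$. The cross terms in the squared norm therefore have mean zero, and
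$$
\mathbb E_n\big[Z_n^2\,|p_{n+1}-u|^2\big]\le\sum_i p_n(i)^2\;\mathbb E\sum_k r_{k,\lambda_i}^{\,2s}=\rho\,q_n. \tag{3}
$$

**Step 2. The average of $q_n$ is $O(1/V)$.** Let
$$
h_n=\frac1{1+A|p_n-u|^2},\qquad\text{so that}\qquad \frac1{1+A}\le h_n\le1=h_0 .
$$
The constant $A$ was chosen so that $\sigma^2+A\rho=A-1$. Hence (2) and (3) give
$$
\mathbb E_n\Big[\frac{Z_n^2}{h_{n+1}}\Big]\le 1+\sigma^2q_n+A\rho\, q_n=1+(A-1)q_n=\frac1{h_n}+\frac AV-q_n .
$$
By the inequality of arithmetic and geometric means, $h_{n+1}+h_n^2Z_n^2/h_{n+1}\ge2h_nZ_n$. Applying $\mathbb E_n$ and using $\mathbb E_nZ_n=1$, we get
$$
\mathbb E_nh_{n+1}\;\ge\;2h_n-h_n^2\Big(\frac1{h_n}+\frac AV-q_n\Big)\;\ge\;h_n+\frac{q_n}{(1+A)^2}-\frac AV .
$$
Take expectations and sum over the first $n$ steps. The terms in $h$ telescope to $\mathbb Eh_n-h_0\le0$. Together with $q_m\ge1/V$, this yields
$$
\frac1V\le\frac1n\sum_{m=0}^{n-1}\mathbb E\,q_m\le\frac{A(1+A)^2}{V}\qquad\text{for all }n\ge1. \tag{4}
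$$

**Step 3. The Lyapunov exponent.** By Taylor's theorem, for $z\in[r_{\min}^s,N]$,
$$
\frac{(z-1)^2}{2N^2}\le z-1-\log z\le\frac{(z-1)^2}{2r_{\min}^{2s}} .
$$
Put $z=Z_m$. By (2), $\mathbb E(Z_m-1)=0$ and $\mathbb E(Z_m-1)^2=\sigma^2\,\mathbb Eq_m$. Taking expectations, averaging over $m$, and using (1) and (4), we obtain
$$
\frac1{2N^2}\cdot\frac{\sigma^2}V\le-\gamma_V(s)\le\frac{A(1+A)^2}{2r_{\min}^{2s}}\cdot\frac{\sigma^2}V. \tag{5}
$$

**Step 4. The dimension.** For $t,\delta\ge0$ we have, entrywise,
$$
r_{\min}^{\delta}M_n(t)\le M_n(t+\delta)\le r_{\max}^{\delta}M_n(t).
$$
So every difference quotient of $\gamma_V$ lies in $[\log r_{\min},\log r_{\max}]\subset(-\infty,0)$. By (5), $\gamma_V(s)\le0=\gamma_V(D(V))$. Therefore $D(V)\le s$ and
$$
\frac{-\gamma_V(s)}{\log(1/r_{\min})}\le s-D(V)\le\frac{-\gamma_V(s)}{\log(1/r_{\max})}.
$$
Combining this with (5) proves the theorem. $\qquad\blacksquare$

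## 4. Remarks

**Why the reciprocal is used.** Without the factor $Z_n^2$, inequality (3) would read $\mathbb E_nq_{n+1}\le\rho q_n+1/V$, and a bound like (4) would be immediate. The only obstacle is the random normalisation. Passing to $h$ removes it, because $h_{n+1}=Z_n^2/Y$ with $Y=Z_n^2+A|p_nM_n-Z_nu|^2$. The function $(z,y)\mapsto z^2/y$ is convex for $y>0$, so the means of $Z_n$ and $Y$ suffice to bound the mean of $h_{n+1}$ from below.

**Strict inequality.** If $S_\lambda=1$ almost surely, the theorem gives $D(V)=D(\infty)$ for all $V$. Otherwise it gives $D(V)<D(\infty)$ for all $V$. In that case it also gives $D(V)<D(V')$ whenever $V'/V$ exceeds the ratio of the upper constant to the lower one. We do not prove Troscheit's further conjecture that $D(V)$ is then strictly increasing.

**Sources of the ideas.** Comparing the loss of logarithmic mass with the "overlap" $q_n$, as in Step 3, is a standard device for directed polymers; see Carmona–Hu [3] and Comets–Shiga–Yoshida [4]. The link between products of large sparse random matrices and polymers on trees appears in the physics literature, in Cook–Derrida [5]. The inequality $\rho<1$ is the usual second moment condition and is also used in [10]. The slope bound of Step 4 is standard; compare [10, Lemma 3.9]. Summing a drift inequality is the classical Foster–Lyapunov method. The new ingredient is the function $h_n$ and its drift inequality in Step 2.
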